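\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The third critical field at fixed $\kappa$]{The third critical field of a type II superconductor at fixed Ginzburg--Landau parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since Saint-James and de Gennes, the field at which superconductivity appears has been computed from the lowest eigenvalue of the magnetic Neumann Laplacian. Fournais and Helffer justified this exactly for a fixed sample and a sufficiently large Ginzburg--Landau parameter $\kappa$. We justify it for every type II material, $\kappa\ge 1/\sqrt2$, in smooth simply connected planar samples that are large compared with the coherence length. For $\kappa\ge6$ we need no geometric or asymptotic hypothesis. In any bounded open set in dimension two or three, and for any applied field, the normal state is the global minimizer if and only if it is linearly stable. Both results follow from an inequality that controls the effect of an arbitrary change of magnetic field by its $L^2$ norm.
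\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the transition between the normal and the superconducting state in Ginzburg--Landau theory. Following \cite{SJdG}, one locates the transition by means of the lowest eigenvalue of a magnetic Neumann operator. This motivates the fine spectral asymptotics of \cite{BeSt,HeMo,FoHe1}. The eigenvalue, however, only decides the linear stability of the normal state. A configuration of finite amplitude changes the magnetic field, and it may have negative energy while the normal state is still stable. This possibility has been excluded in the limit of large Ginzburg--Landau parameter $\kappa$. Since $\kappa$ is a constant of the material, one would like to exclude it at fixed $\kappa$. That is our purpose.

We begin with the notation. The sample is a bounded open set $\Omega\subset\R^d$, $d\in\{2,3\}$, and the unit of length is the penetration depth. The applied vector potential is $A_e\in L^2_{\rm loc}(\R^d;\R^d)$. We write $\nabla_A=\nabla-iA$, and $\|\cdot\|$ is the $L^2$ norm. A \emph{configuration} is a pair $(\psi,A)$ with
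\[
A-A_e\in H^1_{\rm loc}(\R^d;\R^d),\quad \curl(A-A_e)\in L^2(\R^d),\quad \psi\in L^4(\Omega),\quad \nabla_A\psi\in L^2(\Omega).
\]
Its energy is
\begin{equation}\label{eq:GL}
\mathcal G(\psi,A)=\int_\Omega\Big(|\nabla_A\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\Big)dx+\int_{\R^d}|\curl(A-A_e)|^2\,dx .
\end{equation}
The normal state $(0,A_e)$ has energy zero. We call the sample \emph{superconducting} if $\inf\mathcal G<0$. We call it \emph{normal} if $\mathcal G>0$ except at the normal state and its gauge transforms. The normal state is linearly stable when $\lambda(A_e)\ge\kappa^2$, where
\[
\lambda(A_e)=\lambda(A_e,\Omega)=\inf_{u\neq0}\frac{\|\nabla_{A_e}u\|^2_{L^2(\Omega)}}{\|u\|^2_{L^2(\Omega)}} .
\]

For a constant field in the plane we take $A_e=\kappa H\F$, with $\F(x)=\frac12(-x_2,x_1)$ and $H\ge0$. We fix a smooth, bounded, simply connected domain $\Omega_0\subset\R^2$ and put $\lambda_1(B)=\lambda(B\F,\Omega_0)$. The de Gennes constant $\Theta_0\approx0.59$ is the minimum over $\xi$ of the lowest Neumann eigenvalue of $-\partial_t^2+(t+\xi)^2$ on $\R_+$. As in \cite{FoHe1}, the minimum point is $\xi_0$, the positive normalized eigenfunction is $u_0$, and $C_1=u_0(0)^2/3$.

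Our first result covers all materials of type II. The product $\kappa L$ is the size of the sample in units of the coherence length.

\begin{theorem}\label{thm:typeII}
There is a constant $R_0$, depending only on $\Omega_0$, with the following property. Let
\[
\kappa\ge1/\sqrt2\qquad\text{and}\qquad\kappa L\ge R_0 .
\]
Then the equation $\lambda_1(\kappa HL^2)=\kappa^2L^2$ has exactly one solution $H=H_{C_3}(\kappa,L)\ge0$. The sample $L\Omega_0$ in the potential $\kappa H\F$ is superconducting for $H<H_{C_3}(\kappa,L)$ and normal for $H\ge H_{C_3}(\kappa,L)$.
\end{theorem}

The eigenvalue expansion of \cite{FoHe1} therefore gives, to all orders, the critical field of a large sample of a given material.

\begin{corollary}\label{cor:exp}
Assume that the curvature $k$ of $\partial\Omega_0$ takes its maximum $k_{\max}$ at a single point $s_0$, and that $k_2=-k''(s_0)>0$. Then there are real numbers $\eta_j$ such that, as $\kappa L\to\infty$ and uniformly in $\kappa\ge1/\sqrt2$,
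\[
H_{C_3}(\kappa,L)\sim\frac{\kappa}{\Theta_0}\Big(1+\frac{C_1k_{\max}}{\sqrt{\Theta_0}\,\kappa L}-C_1\sqrt{\tfrac{3k_2}{2}}\,(\kappa L)^{-3/2}+\sum_{j\ge7}\eta_j(\kappa L)^{-j/4}\Big).
\]
\end{corollary}

The second result involves no limit. It assumes nothing about the size, regularity or topology of the sample, or about the applied field.

\begin{theorem}\label{thm:universal}
Let $\kappa\ge6$, let $\Omega$ be a bounded open subset of $\R^2$ or $\R^3$, and let $A_e\in L^2_{\rm loc}$. The sample is superconducting if $\lambda(A_e)<\kappa^2$, and it is normal if $\lambda(A_e)\ge\kappa^2$.
\end{theorem}

The transition is continuous in Theorem~\ref{thm:universal}, and in Theorem~\ref{thm:typeII} for $\kappa>1/\sqrt2$. See \eqref{eq:cont} for an explicit bound.

\begin{remark}
The asymptotics of $H_{C_3}$ as $\kappa\to\infty$ were studied by Lu--Pan \cite{LuPa} and Helffer--Pan \cite{HePa}. The closest earlier results are those of Fournais--Helffer \cite{FoHe2,FoHe3}, which give Theorem~\ref{thm:typeII} for $L=1$, that is, for $\kappa$ above a threshold depending on the sample. The equivalence in Theorem~\ref{thm:universal} was likewise obtained, for constant fields and above such a threshold, in domains with corners \cite{BoFo} and in smooth three-dimensional domains \cite{FoHe4}. Bauman--Phillips--Tang \cite{BaPhTa} studied the bifurcation from the normal state in a disc, and Almog \cite{Al} studied concentration at the boundary in large domains. To our knowledge, the exact identification of the transition was not known in the whole type II range, and no threshold independent of the sample was available.
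\end{remark}

\begin{remark}
Theorem~\ref{thm:universal} does not assert that there is a single critical field, since the eigenvalue need not be monotone in the field strength \cite{FoPe}. It reduces that question to the linear problem. For discs, monotonicity at all fields was recently proved by L\'ena--Sundqvist \cite{LeSu}. Hence for $\kappa\ge6$ a disc of any radius has a single critical field.
\end{remark}

\begin{remark}
Restrictions on $\kappa$ are necessary. By Proposition~\ref{prop:obstr}, Theorem~\ref{thm:typeII} fails for $\kappa<\Theta_0/\sqrt2\approx0.42$, and Theorem~\ref{thm:universal} fails for $\kappa<5/(4\sqrt2)\approx0.88$. In particular, $6$ cannot be replaced by $1/\sqrt2$. We do not determine the optimal thresholds. Our results concern minimizers, and they do not exclude critical points of positive energy.
\end{remark}

Both theorems come from one inequality for the ground state energy.

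\begin{theorem}\label{thm:ineq}
Consider, for all configurations $(u,A)$, the inequality
\begin{equation}\label{eq:main}
\|\nabla_Au\|^2_{L^2(\Omega)}+K\,\|\curl(A-A_e)\|_{L^2(\R^d)}\,\|u\|^2_{L^4(\Omega)}\ \ge\ \lambda(A_e)\,\|u\|^2_{L^2(\Omega)} .
\end{equation}
\begin{enumerate}
\item[(a)] For every $\Omega$ and every $A_e$, it holds with $K=\frac72(1+\sqrt2)$.
\item[(b)] There is $B_0=B_0(\Omega_0)$ such that it holds with $K=1$ when $\Omega=\Omega_0$, $A_e=B\F$ and $B\ge B_0$. It is then strict unless $u=0$ or $\curl A=B$.
\end{enumerate}
\end{theorem}

There is no error term in \eqref{eq:main}. To achieve this we multiply $u$ by a complex partition of unity whose phases reproduce $A-A_e$ exactly. That every connection arises in this way goes back to Narasimhan--Ramanan \cite{NaRa}, and related constructions occur in density functional theory \cite{LiSc}. What we need is a bound on the cost. It amounts to writing $\curl(A-A_e)$ as a sum of Jacobians, a problem studied, without explicit constants, in \cite{CLMS,Hy}. Our construction imitates the stopping time decomposition of a martingale, with the quadrature domains of \cite{Sa,GuSa} as stopping sets. For (b) we also use a linear version of the potential function of Correggi--Rougerie \cite{CoRo}.

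The paper is organized as follows. Section~\ref{sec:red} deduces the results on $\mathcal G$ from Theorem~\ref{thm:ineq} and gives the two obstructions. Section~\ref{sec:coh} constructs the trial states. Section~\ref{sec:dec} proves Theorem~\ref{thm:ineq}(a). Section~\ref{sec:lower} contains a lower bound near the boundary for a variable field, and Section~\ref{sec:strong} proves Theorem~\ref{thm:ineq}(b). The appendices contain the facts we use about the half-line model and about an obstacle problem.

\section{Reduction to the inequality and two obstructions}\label{sec:red}

Throughout the paper we write
\[
a=A-A_e,\qquad\beta=\curl a,\qquad\rho=|u|^2\ \text{ or }\ |\psi|^2,
\]
and we extend $\rho$ by zero. We use three standard facts.

First, after a gauge transformation we may assume
\begin{equation}\label{eq:coulomb}
\Div a=0,\qquad\nabla a\in L^2(\R^d),\qquad\|\nabla a\|=\|\beta\| .
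\end{equation}

Second, the truncation $u_M=u\min(1,M/|u|)$ satisfies $|\nabla_Au_M|\le|\nabla_Au|$. Hence, in \eqref{eq:main} and in the definition of $\lambda(A_e)$, it is enough to consider bounded $u$. These belong to $H^1(\Omega)$.

Third, for $d=2$ the inequality \eqref{eq:main} is invariant under dilations.

\subsection{Proof of the results on the critical field}

\begin{proof}[Proof of Theorems~\ref{thm:typeII} and~\ref{thm:universal}]
If $\lambda(A_e)<\kappa^2$, choose a bounded $u$ with $\|\nabla_{A_e}u\|<\kappa\|u\|$. Then $\mathcal G(\varepsilon u,A_e)<0$ for small $\varepsilon$, so the sample is superconducting.

On the other hand, \eqref{eq:main} gives
\begin{equation}\label{eq:Glow}
\mathcal G(\psi,A)\ge\big(\lambda(A_e)-\kappa^2\big)\|\rho\|_1+\frac{2\kappa^2-K^2}{4}\|\rho\|^2+\Big(\|\beta\|-\frac K2\|\rho\|\Big)^2 .
\end{equation}
Since $\frac72(1+\sqrt2)<6\sqrt2$, Theorem~\ref{thm:universal} follows from Theorem~\ref{thm:ineq}(a).

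The function $\lambda_1$ is continuous and tends to infinity. By \cite{FoHe3}, it is strictly increasing on some interval $[B_1,\infty)$, and we may take $B_1\ge B_0$. Choose $R_0$ with $R_0^2>\max_{[0,B_1]}\lambda_1$. If $\kappa L\ge R_0$, the equation $\lambda_1(B)=\kappa^2L^2$ has a unique solution $B_*$, and $B_*>B_1$. By scaling,
\[
\lambda(\kappa H\F,L\Omega_0)=L^{-2}\lambda_1(\kappa HL^2).
\]
This is at least $\kappa^2$ exactly when $\kappa HL^2\ge B_*$. In that case Theorem~\ref{thm:ineq}(b) gives \eqref{eq:Glow} with $K=1$, with strict inequality if $\rho\ne0$ and $\beta\ne0$. If exactly one of $\rho$ and $\beta$ vanishes, the last term of \eqref{eq:Glow} is positive. So the sample is normal.
\end{proof}

If $2\kappa^2>K^2$, then \eqref{eq:Glow} also shows that every configuration with $\mathcal G\le0$ satisfies
\begin{equation}\label{eq:cont}
\|\psi\|_{L^4(\Omega)}^2\le\frac{4\,|\Omega|^{1/2}}{2\kappa^2-K^2}\,\big(\kappa^2-\lambda(A_e)\big)_+ .
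\end{equation}
Thus the order parameter of a minimizer tends to zero at the transition.

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Theorem~1.1 of \cite{FoHe1}, with $h=1/B$, states that
\[
\lambda_1(B)\sim\Theta_0B-C_1k_{\max}B^{1/2}+C_1\Theta_0^{1/4}\sqrt{\tfrac{3k_2}{2}}\,B^{1/4}+B^{1/8}\sum_{j\ge0}\zeta_jB^{-j/8}.
\]
Insert this in $\lambda_1(B_*)=(\kappa L)^2$, solve by successive substitution, and use $H_{C_3}=\kappa B_*/(\kappa L)^2$.
\end{proof}

\subsection{Two obstructions}

\begin{proposition}\label{prop:obstr}
In each of the following cases the sample is superconducting although $\lambda(A_e)=\kappa^2$.
\begin{enumerate}
\item[(i)] $\kappa<\Theta_0/\sqrt2$, $\Omega=L\Omega_0$ with $L$ large, and $A_e=\kappa H\F$ with $\lambda_1(\kappa HL^2)=\kappa^2L^2$.
\item[(ii)] $\kappa<5/(4\sqrt2)$, $\Omega$ a suitable disc, and $A_e$ a suitable smooth potential.
\end{enumerate}
\end{proposition}

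\begin{proof}
(i) Take $\beta=-\kappa H\one_\Omega$. Then $A=\nabla\varphi$ in $\Omega$ for some $\varphi$, and
\[
\mathcal G(e^{i\varphi},A)=\kappa^2\big(H^2-\tfrac12\big)|\Omega| .
\]
Since $\lambda_1(B)/B\to\Theta_0$, we have $H\to\kappa/\Theta_0<1/\sqrt2$ as $L\to\infty$.

(ii) It suffices to violate \eqref{eq:main} with $K=\sqrt2\kappa<5/4$, on a disc and with $\lambda(A_e)>0$. Indeed, a dilation then makes $\lambda(A_e)=\kappa^2$. If $u$ is normalized so that $\kappa\|\rho\|=\sqrt2\|\beta\|$, the violation reads $\mathcal G(u,A)<0$. A violation persists under small $L^4$ perturbations of $A_e$ at fixed $a$ and $u$, so a bounded $A_e$ is enough.

On the disc $\{r<R\}$ put $\rho_0=\min(1,1/r)$ and $S_0=\frac54(\rho_0-1/R)$. For $n\in\mathbb Z\setminus\{0\}$ and $\varphi(r)e^{in\vartheta}\in H^1$, set
\[
J_n(\rho_0,S_0;\varphi)=\int_0^R\Big[\rho_0\Big(|\varphi'|^2+\frac{n^2}{r^2}|\varphi|^2\Big)r+nS_0'|\varphi|^2\Big]dr .
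\]
The interval $(0,1)$ contributes at least $|\varphi(1)|^2$. Since $n^2-\frac54n\ge-\frac14$, the interval $(1,R)$ contributes at least
\[
\int_1^R\Big|\varphi'-\frac{\varphi}{2r}\Big|^2dr+\Big[\frac{|\varphi|^2}{2r}\Big]_1^R\ \ge\ -\frac12|\varphi(1)|^2 .
\]
So $J_n(\rho_0,S_0;\cdot)\ge0$.

Let $\delta>0$. Choose a smooth radial $u>0$ with $u'(R)=0$ and $\rho_0+\delta\le\rho=u^2\le\rho_0+2\delta$. Let
\[
A_e=\alpha(r)e_\vartheta,\qquad\alpha^2=\Lambda+\frac{\Delta u}{u},\qquad S(r)=2\int_r^R\alpha\rho\,ds ,
\]
with $\Lambda>0$ so large that $2|\alpha|\rho\ge5/4\ge|S_0'|$. By alternating the sign of $\alpha$ on short intervals we arrange that $|S-S_0|\le\delta$. An integration by parts then gives
\[
J_n(\rho,S;\cdot)\ge J_n(\rho_0,S_0;\cdot)\ge0 .
\]
For $v=u\varphi e^{in\vartheta}$ we have $\|\nabla_{A_e}v\|^2-\Lambda\|v\|^2=2\pi J_n(\rho,S;\varphi)$, and the case $n=0$ is trivially nonnegative. Hence $\lambda(A_e)=\Lambda$ and $u$ is a ground state.

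Take $a$ azimuthal with $\curl a=-\varepsilon S\one_{r<R}$. Then
\[
\|\nabla_Au\|^2-\Lambda\|u\|^2=-\varepsilon\|S\|^2+O(\varepsilon^2).
\]
So \eqref{eq:main} forces $K\ge\|S\|/\|\rho\|$. This quotient tends to $5/4$ when $\delta\to0$ and then $R\to\infty$.
\end{proof}

\section{Coherent state approach to a change of field}\label{sec:coh}

\subsection{Main statement}

\begin{proposition}\label{prop:transfer}
Let $u\in H^1(\Omega)\cap L^\infty(\Omega)$. For $n$ in a finite set, let $\theta_n>0$, and assume one of the following:
\begin{itemize}
\item $E_n\subset\R^d$ is bounded and open, and $b_n\in H^1_0(E_n;\R^d)$;
\item $E_n=\R^d$ and $b_n\in H^1_{\rm loc}(\R^d;\R^d)$.
\end{itemize}
Then, with $A=A_e+\sum_nb_n$,
\begin{equation}\label{eq:transfer}
\lambda(A_e)\|u\|^2\le\|\nabla_Au\|^2+\frac74\sum_n\Big(\theta_n\int_{E_n}\rho+\frac1{\theta_n}\int|\nabla b_n|^2\rho\Big).
\end{equation}
\end{proposition}

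Here $|\nabla b|^2=\sum_{j,k}(\partial_jb_k)^2$. It is essential for Section~\ref{sec:dec} that the first error term only sees the set $E_n$.

\subsection{Construction of the trial states}

Scalar products are antilinear in the first variable.

\begin{lemma}\label{lem:fock}
Let $G$ be a locally Lipschitz map from $\R^d$ to a separable complex Hilbert space $\mathfrak h$, and let $b=-\im\langle G,\nabla G\rangle$. Then, for $u\in H^1(\Omega)\cap L^\infty(\Omega)$,
\[
\lambda(A_e)\|u\|^2\le\|\nabla_{A_e+b}u\|^2+\int\|\nabla G\|_{\mathfrak h}^2\,\rho .
\]
\end{lemma}

\begin{proof}
In the Fock space over $\mathfrak h$, consider the unit vector
\[
\Phi(x)=e^{-\|G(x)\|^2/2}\bigoplus_{n\ge0}\frac{G(x)^{\otimes n}}{\sqrt{n!}} .
\]
The maps $G$ and $\Phi$ are locally Lipschitz, hence differentiable almost everywhere. We differentiate
\[
\langle\Phi(x),\Phi(y)\rangle=\exp\Big(\langle G(x),G(y)\rangle-\tfrac12\|G(x)\|^2-\tfrac12\|G(y)\|^2\Big)
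\]
at $y=x$ and find
\[
\langle\Phi,\partial_j\Phi\rangle=-ib_j,\qquad\|\partial_j\Phi\|^2=\|\partial_jG\|^2+b_j^2 .
\]
Thus $\partial_j\Phi+ib_j\Phi$ is orthogonal to $\Phi$ and has norm $\|\partial_jG\|$. Moreover,
\[
\nabla_{A_e}(u\Phi)=(\nabla_{A_e+b}u)\,\Phi+u\,(\nabla\Phi+ib\,\Phi).
\]
Let $\phi_k$ be the coordinates of $\Phi$ in an orthonormal basis. Then, almost everywhere,
\[
\sum_k|\phi_ku|^2=\rho,\qquad\sum_k|\nabla_{A_e}(\phi_ku)|^2=|\nabla_{A_e+b}u|^2+\|\nabla G\|^2\rho .
\]
Apply the definition of $\lambda(A_e)$ to each $\phi_ku$ and sum over $k$.
\end{proof}

\subsection{A map that vanishes together with the potential}

\begin{lemma}\label{lem:map}
For $b\in C^\infty(\R^d;\R^d)$ and $\theta>0$, there is a map $G$ as in Lemma~\ref{lem:fock} such that, almost everywhere,
\[
-\im\langle G,\nabla G\rangle=b,\qquad\|\nabla G\|^2\le\frac74\Big(\theta\,\one_{\{b\ne0\}}+\frac{|\nabla b|^2}{\theta}\Big).
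\]
\end{lemma}

\begin{proof}
We regard $\R^2$ as a subspace of $\R^3$. Let $\mathfrak h=L^2(\R_+\times\mathbb S^2,\sigma\,d\sigma\,d\omega)$, where $d\omega$ is the uniform probability measure. For $x\in\R^3$ and $p\in\R^3\setminus\{0\}$, define
\[
\Gamma(x,p)(\sigma,\omega)=\gamma_p(\sigma,\omega)\,e^{-i\sigma\omega\cdot x},
\]
where
\[
\gamma_p=\sqrt{\tfrac{182}{3}}\,|p|^2e^{-\sigma|p|}z^6,\qquad z=\frac12\Big(1+\frac{\omega\cdot p}{|p|}\Big).
\]
Put $\Gamma(x,0)=0$. The variable $z$ is uniformly distributed on $[0,1]$. For a unit vector $e\perp p$, this gives
\[
\int z^{12}d\omega=\frac1{13},\qquad\int z^{12}\omega\,d\omega=\frac6{91}\frac p{|p|},\qquad\int z^{10}(\omega\cdot e)^2d\omega=\frac1{78}.
\]
With the substitution $v=\sigma|p|$ we obtain $\|\gamma_p\|^2=\frac76|p|^2$ and
\begin{align*}
\langle\gamma_p,\sigma\omega\,\gamma_p\rangle&=4p\int_0^\infty v^2e^{-2v}dv=p,\\
\|\sigma\gamma_p\|^2&=\frac{14}3\int_0^\infty v^3e^{-2v}dv=\frac74,\\
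\|\partial_{|p|}\gamma_p\|^2&=\frac{14}3\int_0^\infty v(2-v)^2e^{-2v}dv=\frac74,\\
\|e\cdot\nabla_p\gamma_p\|^2&=\frac{182}{3}\cdot\frac9{78}\int_0^\infty ve^{-2v}dv=\frac74 .
\end{align*}
The last two derivatives are orthogonal by parity. Hence $\|w\cdot\nabla_p\gamma_p\|^2=\frac74|w|^2$ for all $w\in\R^3$. In particular, $\Gamma$ is Lipschitz on $\R^6$.

Set $G(x)=\sqrt\theta\,\Gamma(x,b(x)/\theta)$. On $\{b\ne0\}$, with $p=b/\theta$,
\[
\partial_jG=\sqrt\theta\,\big(\theta^{-1}\partial_jb\cdot\nabla_p\gamma_p-i\sigma\omega_j\gamma_p\big)e^{-i\sigma\omega\cdot x}.
\]
Since $\gamma_p$ is real, both assertions hold on this set. On $\{b=0\}$ we have $G=0$, so $\nabla G=0$ almost everywhere there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Since $u$ is bounded, the right side of \eqref{eq:transfer} is continuous in $b_n\in H^1(\Omega)$. We may therefore assume $b_n\in C_0^\infty(E_n)$. Let $G_n$ be given by Lemma~\ref{lem:map} for $(b_n,\theta_n)$, and apply Lemma~\ref{lem:fock} to $G=\bigoplus_nG_n$.
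\end{proof}

\section{Decomposition of the vector potential}\label{sec:dec}

If we use \eqref{eq:transfer} with the single term $b=a$ and optimize $\theta$, we get
\begin{equation}\label{eq:oneterm}
\lambda(A_e)\|u\|^2\le\|\nabla_{A_e+a}u\|^2+\frac72\Big(\|\rho\|_1\int|\nabla a|^2\rho\Big)^{1/2}.
\end{equation}
This leads to $\|\rho\|_1\|\rho\|_\infty$ where we need $\|\rho\|^2$. We therefore split $a$ according to the size of $\rho$. The following lemma is proved in Appendix~\ref{app:obst}.

\begin{lemma}\label{lem:sets}
Let $\rho\ge0$ be bounded and compactly supported, and let $\tau_0>0$. There is a decreasing family of bounded open sets $E(\tau)$, $\tau\ge\tau_0$, which are empty for $\tau\ge\|\rho\|_\infty$, such that
\begin{equation}\label{eq:mass}
\int_{E(\tau)}\rho=\tau|E(\tau)| .
\end{equation}
Moreover, for every $b$ that is harmonic in $E(\tau)$ and has $\nabla b\in L^2(\R^d)$,
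\begin{equation}\label{eq:harm}
\int|\nabla b|^2\rho\le\tau\,\|\nabla b\|^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}(a)]
We may assume that $u$ is bounded and that \eqref{eq:coulomb} holds. Let $r=1+\sqrt2$ and $\tau_0>0$. For $n\ge0$ put $\tau_n=r^n\tau_0$ and $E_n=E(\tau_n)$. Only finitely many $E_n$ are nonempty.

Let $a_n$ minimize $\|\nabla(a-a_n)\|$ over $H^1_0(E_n;\R^d)$. Define
\[
b_{-1}=a-a_0,\qquad b_n=a_n-a_{n+1}\in H^1_0(E_n;\R^d)\quad(n\ge0).
\]
The spaces $H_0^1(E_n)$ are nested, so the gradients $\nabla b_n$ are mutually orthogonal. Thus
\[
\sum_{n\ge-1}b_n=a,\qquad\sum_{n\ge-1}\|\nabla b_n\|^2=\|\beta\|^2 .
\]
Each $b_n$ is harmonic in $E_{n+1}$, so $\int|\nabla b_n|^2\rho\le\tau_{n+1}\|\nabla b_n\|^2$ by \eqref{eq:harm}.

Apply Proposition~\ref{prop:transfer} with $E_{-1}=\R^d$, $\theta_{-1}=\sqrt{\tau_0}$, and $\theta_n=s\tau_n$ for $n\ge0$, where $s>0$. With $\Sigma=\sum_{n\ge0}\tau_n\int_{E_n}\rho$, we get
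\begin{equation}\label{eq:sum}
\lambda(A_e)\|u\|^2-\|\nabla_Au\|^2\le\frac74\Big(s\,\Sigma+\frac rs\|\beta\|^2+\sqrt{\tau_0}\,\big(\|\rho\|_1+\|\beta\|^2\big)\Big).
\end{equation}

We bound $\Sigma$ as in the proof of Doob's inequality. Let $Z=\sum_{n\ge0}\tau_n\one_{E_n}$. Since $\sum_{m<n}\tau_m\le\tau_n/(r-1)$, the identity \eqref{eq:mass} yields
\[
\|Z\|^2\le\frac{r+1}{r-1}\sum_{n\ge0}\tau_n^2|E_n|=r\,\Sigma .
\]
Hence $\Sigma=\int\rho Z\le\|\rho\|\sqrt{r\Sigma}$, that is, $\Sigma\le r\|\rho\|^2$. Insert this in \eqref{eq:sum}, let $\tau_0\to0$, and optimize $s$. The right side becomes $\frac72r\|\beta\|\,\|\rho\|$.
\end{proof}

\section{A lower bound in a variable field}\label{sec:lower}

We turn to Theorem~\ref{thm:ineq}(b). After a dilation by $R=\sqrt B$, we have
\[
\Omega=R\,\Omega_0,\qquad A_e=\F,\qquad\curl A=1+\beta .
\]
We write $\lambda=\lambda(\F,\Omega)$ and
\[
q_A(u)=\|\nabla_Au\|^2-\lambda\|u\|^2,\qquad t(x)=\dist(x,\partial\Omega),\qquad t_R=\min(t,\sqrt R).
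\]
From now on $R$ is large, and $c$, $C$ denote positive constants that depend only on $\Omega_0$. By the upper bound in \cite{HeMo} (see also \cite[Theorem~2.1]{FoHe1}),
\begin{equation}\label{eq:lam}
\lambda\le\Theta_0<\tfrac35 .
\end{equation}

Consider the function
\[
f(t)=\frac2{u_0(t)^2}\int_t^\infty(s+\xi_0)\,u_0(s)^2\,ds .
\]
By Lemma~\ref{lem:dG}, it satisfies $f(0)=0$ and $0\le f<1$. Put
\[
\vartheta=\min\Big(\frac t{\sqrt R},\frac\pi2\Big),\qquad g=f(t)\cos^2\vartheta+\sin^2\vartheta .
\]
Then $0\le g\le1$. For every $T>0$ there is $c_T>0$, independent of $R$, such that
\begin{equation}\label{eq:cT}
1-g^2\ge(1-f)\cos^2\vartheta\ge c_T\quad\text{on }\{t\le T\},\quad\text{if }\sqrt R\ge T .
\end{equation}

\begin{proposition}\label{prop:lower}
There are $c_0,C_0>0$ such that, for large $R$ and all configurations $(u,A)$,
\begin{equation}\label{eq:lower}
q_A(u)\ge\int_\Omega\Big(g\beta+\frac{c_0t_R^2-C_0}{R}\Big)\rho .
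\end{equation}
\end{proposition}

\begin{proof}
By density in $H^1(\Omega)$, we may take $u$ and $A$ smooth. Write $D=\nabla_A$. The current $j=\im(\bar vDv)$ of a function $v$ satisfies
\begin{equation}\label{eq:curlj}
\curl j=2\im(\overline{D_1v}\,D_2v)-(1+\beta)|v|^2 .
\end{equation}
Integration gives the classical bound
\begin{equation}\label{eq:interior}
\|Dv\|^2\ge\int(1+\beta)|v|^2,\qquad v\in H^1_0(\Omega).
\end{equation}

On $\{t\le3\sqrt R\}$ the function $t$ is smooth and $|\Delta t|\le C/R$. Let $\nu=\nabla t$ there, and let $e$ be the unit vector for which $(e,\nu)$ is positively oriented. We use the functions
\[
y=t+\xi_0,\qquad m=-u_0'/u_0,\qquad X=m-fy
\]
of Lemma~\ref{lem:dG}. For $v\in H^1(\Omega)$ supported in $\{t\le2\sqrt R\}$, set
\[
U=e\cdot Dv-iyv,\qquad V=\nu\cdot Dv+mv .
\]
Using $|f|\le1$ and $f'=2(fm-y)$, we find
\begin{align*}
0&\le|U|^2+|V|^2-2f\im(\bar UV)\\
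&=|Dv|^2-2f\im(\overline{D_1v}\,D_2v)+f'\,e\cdot j+X\,\nu\cdot\nabla|v|^2+(y^2+m^2-2fym)|v|^2 .
\end{align*}
Since $f(0)=X(0)=0$, integration by parts produces no boundary term:
\[
\int f'\,e\cdot j=\int f\curl j,\qquad\int X\,\nu\cdot\nabla|v|^2=-\int(X'+X\Delta t)|v|^2 .
\]
Together with \eqref{eq:curlj} and \eqref{eq:Xprime}, this gives
\begin{equation}\label{eq:bdry}
\|Dv\|^2\ge\int\big(\Theta_0+f\beta+X\Delta t\big)|v|^2 .
\end{equation}

Now apply \eqref{eq:bdry} to $u\cos\vartheta$ and \eqref{eq:interior} to $u\sin\vartheta$. The IMS localization error is $|\nabla\vartheta|^2\le1/R$, and $|X|\le C(1+t)$. Therefore
\[
\|Du\|^2\ge\int\Big(\Theta_0+g\beta+(1-\Theta_0)\sin^2\vartheta-\frac{C(1+t_R)}R\Big)\rho .
\]
Since $\sin^2\vartheta\ge t_R^2/(2R)$ and $\lambda\le\Theta_0$, the bound \eqref{eq:lower} follows.
\end{proof}

\section{The inequality in a strong constant field}\label{sec:strong}

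Proposition~\ref{prop:lower} gives \eqref{eq:main} with $K=1$, up to an error $C_0\|u\|^2/R$. In this section we remove the error, which proves Theorem~\ref{thm:ineq}(b).

We need one geometric fact. For any disc $\mathcal B_\ell$ of radius $\ell$ and any $T>0$, the set $\Omega\cap\mathcal B_\ell\cap\{t\le T\}$ has area at most $C\ell T$. This holds for $\Omega_0$ and is invariant under dilations. It implies
\begin{equation}\label{eq:geom}
\int_{\Omega\cap\mathcal B_\ell}(1+t)^{-2}\,dx\le C\ell .
\end{equation}

\subsection{Step 1: Reduction to a solution of the nonlinear equation}

The assertion is clear if $\beta=0$ or $u=0$. Suppose, for a contradiction, that there are $\beta\ne0$ and $u_*\ne0$ with
\[
q_A(u_*)+\|\beta\|\,\|u_*\|_4^2\le0 .
\]
We work in the gauge \eqref{eq:coulomb} and normalize so that $\|u_*\|_4^2=\|\beta\|$.

Keeping $A$ fixed, let $u$ minimize $q_A(u)+\frac12\|u\|_4^4$ on $H^1(\Omega)$. A minimizer exists by the direct method, and the minimum is at most $-\frac12\|\beta\|^2$. Truncation shows that $|u|\le1$. The function $u$ is a weak Neumann solution of
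\begin{equation}\label{eq:EL}
-\nabla_A^2u=(\lambda-\rho)u .
\end{equation}
Put $N=\|\rho\|$. Testing \eqref{eq:EL} with $u$, we obtain
\begin{equation}\label{eq:N}
q_A(u)=-N^2,\qquad0<\|\beta\|\le N .
\end{equation}
Let $\mathcal D=\frac12\int(1-g^2)\rho^2$. Since $-\int g\beta\rho\le\frac12\|g\rho\|^2+\frac12N^2$, we have
\begin{equation}\label{eq:D}
q_A(u)-\int g\beta\rho\le-\mathcal D .
\end{equation}
Proposition~\ref{prop:lower} now yields
\begin{equation}\label{eq:apriori}
\mathcal D+\frac{c_0}R\int t_R^2\,\rho\le\frac{C_0}R\|\rho\|_1 .
\end{equation}

\subsection{Step 2: The solution is small}

By \eqref{eq:apriori},
\[
\int_{\{t>T\}}\rho\le CT^{-2}\|\rho\|_1\qquad\text{for }T\le\sqrt R .
\]
So half of the mass lies in $\{t\le T_0\}$, for a fixed $T_0$. This set has area at most $CR$. The Cauchy--Schwarz inequality, \eqref{eq:cT} and \eqref{eq:apriori} give
\[
\|\rho\|_1^2\le CR\int_{\{t\le T_0\}}\rho^2\le CR\,\mathcal D\le C\|\rho\|_1 .
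\]
Consequently,
\begin{equation}\label{eq:L1}
\|\rho\|_1\le CR^{1/2}N,\qquad\|\rho\|_1\le C,\qquad\mathcal D\le C/R .
\end{equation}
Splitting the integral at $t=T$ and using $\rho\le1$, we find $N^2\le C/(c_TR)+C/T^2$ for every fixed $T$. Thus $N$ and $\|\beta\|$ tend to zero as $R\to\infty$, uniformly in the choice of $(u_*,A)$.

\subsection{Step 3: Localization in the normal direction}

Let $\chi=t|u|$ and $v=\chi u$. Then $v\in H^1_0(\Omega)$ and $|v|=t\rho$. By the diamagnetic inequality,
\[
|u|\,|\nabla\chi|=\tfrac12\big|\nabla(t\rho)+\rho\nabla t\big|\le\tfrac12\big(|\nabla_Av|+\rho\big).
\]
Testing \eqref{eq:EL} with $\chi^2u$ therefore gives
\begin{equation}\label{eq:agmon}
\|\nabla_Av\|^2\le\lambda\|v\|^2+\tfrac14\big(\|\nabla_Av\|+N\big)^2 .
\end{equation}
Ladyzhenskaya's inequality and the diamagnetic inequality give $\|v\|_4^2\le C\|v\|\,\|\nabla_Av\|$. With \eqref{eq:interior}, this implies
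\[
\|v\|\le(1+C\|\beta\|)\,\|\nabla_Av\| .
\]
Now $\lambda+\frac14<\frac{17}{20}$ by \eqref{eq:lam}, and $\|\beta\|$ is small. Hence \eqref{eq:agmon} yields
\begin{equation}\label{eq:trho}
\|(1+t)\rho\|\le CN .
\end{equation}
In particular, half of $\int\rho^2$ comes from a layer of fixed width. By \eqref{eq:cT} and \eqref{eq:L1},
\begin{equation}\label{eq:Dlow}
\mathcal D\ge cN^2,\qquad N\le CR^{-1/2}.
\end{equation}

\subsection{Step 4: The slowly varying part of the field}

Let $\ell=R^{2/5}$, and let $\phi$ be the uniform probability density on the disc $\{|x|<\ell\}$. Write
\[
a=a'+a'',\qquad a'=\phi*a,\qquad\beta'=\curl a',\qquad\beta''=\curl a'' .
\]
By \eqref{eq:geom} and \eqref{eq:trho}, $\|\phi*\rho\|_\infty\le C\ell^{-3/2}N$. Jensen's inequality gives
\[
\int|\nabla a'|^2\rho\le\int|\nabla a|^2\,(\phi*\rho)\le C\ell^{-3/2}N^3 .
\]
With \eqref{eq:L1}, we obtain
\[
\|\rho\|_1\int|\nabla a'|^2\rho\le CR^{-1/10}N^4 .
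\]
We bound $q_{\F+a'}(u)$ by \eqref{eq:oneterm}, and $\int g\beta'\rho$ by the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:slow}
q_{\F+a'}(u)-\int g\beta'\rho\ge-CR^{-1/20}N^2 .
\end{equation}

\subsection{Step 5: The rapidly varying part and end of the proof}

For $s\in\R$, set
\[
P(s)=q_{A-sa''}(u)-\int g(\beta-s\beta'')\rho+\frac{C_0}R\|\rho\|_1 .
\]
This is a quadratic polynomial with leading coefficient $M=\int|a''|^2\rho$. Proposition~\ref{prop:lower} holds for every vector potential, so $P\ge0$ on $\R$. Its discriminant is thus nonpositive, which gives
\[
P(1)-P(0)\le2\sqrt{MP(0)}+M .
\]
By \eqref{eq:D} and \eqref{eq:L1}, $P(0)\le CR^{-1/2}N$. Next, $\|a''\|\le\ell\|\beta\|$ and $\|\nabla a''\|\le2\|\beta\|$. Ladyzhenskaya's inequality then gives
\[
M\le\|a''\|_4^2\,N\le C\ell N^3 .
\]
Since $N\le CR^{-1/2}$, we conclude that
\[
P(1)-P(0)\le CR^{-1/20}N^2 .
\]
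On the other hand, the term $C_0\|\rho\|_1/R$ cancels in the difference. So \eqref{eq:slow}, \eqref{eq:D} and \eqref{eq:Dlow} give
\[
P(1)-P(0)\ge\mathcal D-CR^{-1/20}N^2\ge\big(c-CR^{-1/20}\big)N^2 .
\]
As $N>0$, the two bounds are incompatible once $R$ exceeds a constant depending only on $\Omega_0$. This completes the proof of Theorem~\ref{thm:ineq}(b).\qed

\appendix

\section{Functions attached to the half-line model}\label{app:dG}

Let $y=t+\xi_0$. We take the following facts from \cite[Appendix~A]{FoHe1}. The function $u_0$ is positive, belongs to the Schwartz class on $[0,\infty)$, and satisfies
\[
u_0''=(y^2-\Theta_0)u_0,\qquad u_0'(0)=0,\qquad\int_0^\infty yu_0^2\,dt=0 .
\]
The bound $\Theta_0<3/5$ follows from the rigorous enclosure in \cite{Bo}.

\begin{lemma}\label{lem:dG}
Let $f=2u_0^{-2}\int_t^\infty yu_0^2$, $m=-u_0'/u_0$ and $X=m-fy$. Then $f(0)=X(0)=0$, $0\le f<1$ and $|X|\le C(1+t)$. Moreover,
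\begin{equation}\label{eq:Xprime}
f'=2(fm-y),\qquad X'=y^2+m^2-2fym+\Theta_0-f .
\end{equation}
\end{lemma}

\begin{proof}
The identities follow by differentiation, using $m'=m^2-y^2+\Theta_0$. The function $fu_0^2$ vanishes at $0$ and at infinity. It first increases and then decreases, so $f\ge0$.

Let $v=u_0'+yu_0$. Then $(e^{-y^2/2}v)'=(1-\Theta_0)e^{-y^2/2}u_0$, and hence
\[
v=-(1-\Theta_0)\,e^{y^2/2}\int_t^\infty e^{-y^2/2}u_0<0 .
\]
The function $(1-f)u_0^2$ has derivative $2u_0v<0$ and tends to zero at infinity. Therefore $f<1$.

For large $t$, the function $u_0$ is convex and tends to zero, so it is decreasing. The formula for $v$ then shows that $m-y=-v/u_0$ is bounded. The bound on $X$ follows.
\end{proof}

\section{Quadrature domains}\label{app:obst}

Lemma~\ref{lem:sets} belongs to the theory of partial balayage \cite{Sa,GuSa}. We include a proof.

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
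Choose $\mu\ge\tau_0$ and $r_1$ with $\rho\le\mu\one_{|x|<r_1}$. Define $r_2$ by $\tau_0r_2^d=\mu r_1^d$. Let $w_\tau$ minimize
\[
\int\Big(\frac12|\nabla w|^2+(\tau-\rho)w\Big)dx
\]
among nonnegative $w\in H^1_0(\{|x|<2r_2\})$. Put $E(\tau)=\{w_\tau>0\}$.

We use the basic properties of the obstacle problem \cite[Chapter~1]{Fr}. The solution belongs to $W^{2,p}$ for all $p<\infty$, and it is monotone in the datum $\rho-\tau$. It satisfies
\begin{equation}\label{eq:obst}
\Delta w_\tau=(\tau-\rho)\one_{E(\tau)},\qquad\rho\le\tau\ \text{ a.e.\ outside }E(\tau).
\end{equation}
The sets $E(\tau)$ are thus open and decreasing, and they are empty for $\tau\ge\|\rho\|_\infty$.

For the datum $\mu\one_{|x|<r_1}-\tau_0$, the solution is the Newtonian potential of $\mu\one_{|x|<r_1}-\tau_0\one_{|x|<r_2}$, which vanishes for $|x|\ge r_2$. By monotonicity, $w_\tau$ vanishes there too. Integrating \eqref{eq:obst} gives \eqref{eq:mass}.

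Write $E=E(\tau)$, $w=w_\tau$ and $\delta(x)=\dist(x,\R^d\setminus E)$. The function $w$ is nonnegative, vanishes outside $E$, and has bounded Laplacian. Harnack's inequality and the interior gradient estimate therefore give
\[
w\le C\delta^2,\qquad|\nabla w|\le C\delta .
\]
Choose $\chi_\varepsilon\in C_0^\infty(E;[0,1])$ equal to $1$ on $\{\delta\ge\varepsilon\}$, with $|\nabla^k\chi_\varepsilon|\le C\varepsilon^{-k}$ for $k=1,2$. Then $\Delta(\chi_\varepsilon w)\to\tau-\rho$ boundedly and almost everywhere in $E$.

If $b$ is harmonic in $E$, then $|\nabla b|^2$ is smooth and subharmonic there. It is integrable by assumption. Therefore
\[
\int_E(\tau-\rho)|\nabla b|^2=\lim_{\varepsilon\to0}\int_E\chi_\varepsilon w\,\Delta|\nabla b|^2\ge0 .
\]
Outside $E$ we have $\rho\le\tau$. This proves \eqref{eq:harm}.
\end{proof}

\end{document}
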